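# Two homotopy-coherent presentations of the algebraic quantum field theory operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Schenkel and Woike attached to each orthogonal category an operad $\mathcal O$ and identified its algebras in ordinary symmetric monoidal categories. We extend their theorem to all symmetric monoidal ∞-categories by proving that $\mathcal O$ is the ∞-operadic tensor product of the prefactorization operad with $E_1$. We then prove that algebraic quantum field theories on globally hyperbolic spacetimes satisfying the time-slice axiom are equivalent to time-orderable prefactorization algebras satisfying it. This holds for every ∞-categorical target and without any additivity hypothesis.

## 1. Introduction

### 1.1 The operads

Let $C$ be a small category. A relation $\prec$ on pairs of morphisms with a common target is *stable* if $f\prec g$ implies $hfu\prec hgv$ whenever these composites exist. An *orthogonality relation* $\perp$ is a symmetric stable relation.

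The *algebraic quantum field theory (AQFT) operad* $\mathcal O$ of $(C,\perp)$ has the objects of $C$ as colours [BSW, Prop. 3.9]. An operation $(c_i)_{i\in I}\to c$ is a finite family of morphisms $f_i:c_i\to c$ with a linear order on $I$, modulo exchanging adjacent indices $i,j$ with $f_i\perp f_j$. Operations compose by composing morphisms and ordering lexicographically. The *prefactorization operad* $\mathcal P\subseteq\mathcal O$ consists of the pairwise orthogonal families.

Any stable relation $\prec$ defines an orthogonality relation: $f\perp g$ if $f\prec g$ and $g\prec f$. It also defines a suboperad
$$\Phi:\mathcal T\hookrightarrow\mathcal O ,$$
consisting of the operations represented by an order in which $f_i\prec f_j$ for all $i<j$. If $\prec$ is symmetric, then $\mathcal T=\mathcal P$.

A *spacetime* is a time-oriented globally hyperbolic Lorentzian manifold, and a *region* is a causally convex open subset. For open subsets $X,Y$ of a spacetime, put
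$$X\prec Y\iff I^-(X)\cap I^+(Y)=\emptyset\iff X\cap J^+(Y)=\emptyset .$$

**Definition.** A *spacetime category* is a small category $C$ with a functor to the category of spacetimes and time-orientation-preserving conformal embeddings onto regions, subject to one condition. For each object $V$, taking images must give an equivalence from $C_{/V}$ to the poset of regions of $V$. We also allow the convention in which all spacetimes and regions in this condition are nonempty.

Examples include the category $\mathbf{Loc}$ of locally covariant field theory, its conformal version, the poset of regions of a fixed spacetime, and the full subposet of relatively compact regions.

In a spacetime category, set $f\prec g$ if $\operatorname{im}f\prec\operatorname{im}g$. Then $\perp$ is causal disjointness, and $\mathcal T$-algebras are the *time-orderable prefactorization algebras* of [BPS]. (There, later regions are written first. The two conventions differ by the automorphism of $\mathcal O$ that reverses all orders.)

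Let $W$ be the set of *Cauchy morphisms*, those whose image contains a Cauchy surface of the target. An algebra satisfies the *time-slice axiom* if it sends $W$ to equivalences. A superscript $W$ denotes the full subcategory of such algebras.

### 1.2 Previous results

The main theorem of [BSW, Thms. 3.14 and 3.16] presents $\mathcal O$ by generators and relations. It identifies $\mathcal O$-algebras in an ordinary symmetric monoidal category with $\perp$-commutative functors from $C$ to associative algebras. Benini, Perin, Schenkel and Woike [BPSW, §2] reformulated these as $\mathcal P$-algebras in associative algebras. Equivalently, $\mathcal O$ is the strict Boardman–Vogt product $\mathcal P\otimes_{BV}\mathsf{As}$.

Homotopy algebras over $\mathcal O$ were studied in [BSW2, Y]. The strict presentation does not by itself identify them with coherent $\mathcal P$-algebras in $E_1$-algebras, because $\otimes_{BV}$ is not homotopy invariant. For example, $\mathsf{As}\otimes_{BV}\mathsf{As}=\mathsf{Com}$, whereas $E_1\otimes E_1\simeq E_2$.

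Following Gwilliam and Rejzner's treatment of free fields [GR], Benini, Perin and Schenkel [BPS, §5] proved that $\Phi^*$ is an equivalence on time-slice theories over $\mathbf{Loc}$, under two restrictions. The target must be an ordinary category, and the theories must be *additive*, meaning that each value is the colimit of the values on relatively compact regions.

Benini, Carmona, Grant-Stuart and Schenkel [BCGS] replaced additivity by passage to a subcategory $\mathbf{Loc}^{\rm rc}$. For cochain complexes, they reduced the comparison to a problem on individual spacetimes, their Open Problem 5.6. Arakawa, Carmona and Pratali [ACP, Introduction] record the ∞-categorical equivalence as still open in June 2026.

### 1.3 New results

We regard ordinary operads as ∞-operads, so that $\mathsf{As}=E_1$. The symbol $\otimes$ between operads denotes Lurie's tensor product. Let $\mathcal M$ be any symmetric monoidal ∞-category, or more generally any ∞-operad.

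**Theorem A.** *For every orthogonal category, the canonical map $\mathcal P\otimes E_1\to\mathcal O$ is an equivalence of ∞-operads. Hence*
$$\mathrm{Alg}_{\mathcal O}(\mathcal M)\simeq\mathrm{Alg}_{\mathcal P}\big(\mathrm{Alg}_{E_1}(\mathcal M)\big).$$

For ordinary $\mathcal M$ this is the main theorem of [BSW].

**Theorem B.** *For every spacetime category, in particular for $\mathbf{Loc}$, restriction is an equivalence*
$$\Phi^*:\mathrm{Alg}_{\mathcal O}(\mathcal M)^W\xrightarrow{\ \simeq\ }\mathrm{Alg}_{\mathcal T}(\mathcal M)^W .$$

This removes both restrictions of [BPS], and the removal of additivity is new even for vector spaces. Additivity depends only on the underlying functor $C\to\mathcal M$, so the equivalence also restricts to additive theories.

**Corollary C.** *For every spacetime category, the ∞-operadic localizations satisfy*
$$\mathcal T[W^{-1}]\simeq\mathcal O[W^{-1}]\simeq\mathcal P[W^{-1}]\otimes E_1 .$$
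*If $C$ is the poset of regions of a fixed spacetime, this ∞-operad is discrete. It is the AQFT operad of the regions that equal their Cauchy development.*

The category $\mathbf{Loc}^{\rm rc}$ is not a spacetime category in our sense. Section 5 shows that the literal analogue of Theorem B is false for it.

**Conventions.** Colimits are ∞-categorical, and $\mathcal S$ is the ∞-category of spaces. We write $\Delta_+$ for the category of linear orders $\{1<\dots<n\}$, $n\geq0$, and weakly increasing maps. Its terminal object is denoted $1$.

## 2. Combinatorial preliminaries

### 2.1 Operations as graphs

Let $o$ be an operation of $\mathcal O$ with family $(f_i)_{i\in I}$, and choose a representing order. Let $\Gamma(o)$ be the directed graph on $I$ with an edge $i\to j$ whenever $i<j$ and $f_i\not\perp f_j$. It is acyclic and does not depend on the chosen order.

The family and the graph determine $o$. Indeed, suppose two different orders give the same graph. Some pair adjacent in the first order is reversed in the second, and this pair must be orthogonal. Exchanging it reduces the number of inversions, so the claim follows by induction.

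Given a stable relation $\prec$ inducing $\perp$, call an edge $i\to j$ *bad* if $f_i\not\prec f_j$. Then $o$ lies in $\mathcal T$ exactly when it has no bad edge. A non-orthogonal pair satisfies $\prec$ in at most one direction, so an operation of $\mathcal T$ is determined by its family alone.

### 2.2 Two colimit lemmas

Let $\mathcal K$ be the twisted arrow category of $\Delta_+$. Its objects are maps $p:K\to L$ in $\Delta_+$. A morphism from $p$ to $p':K'\to L'$ is a pair
$$u:K\to K',\qquad v:L'\to L,\qquad\text{with } p=vp'u .$$
One may view $p$ as a division of $K$ into consecutive blocks. Thus $\mathcal K$ is a variant of the opposite of the necklace category of Dugger and Spivak [DS].

Let $\Gamma$ be a finite acyclic directed graph on $I$, with some edges marked bad. Call a map $\kappa:I\to K$ *admissible* if $\kappa(i)\le\kappa(j)$ for every edge $i\to j$, with strict inequality for bad edges. Put
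$$E_\Gamma(p)=\{\kappa:I\to K\mid \kappa\text{ and }p\kappa\text{ are admissible}\}.$$
Equivalently, $\kappa$ weakly increases along edges and no bad edge lies within a fibre of $p\kappa$. Letting $(u,v)$ act by $\kappa\mapsto u\kappa$ makes $E_\Gamma$ a functor $\mathcal K\to\mathrm{Set}$.

**Lemma 1.** *The colimit of $E_\Gamma$ in $\mathcal S$ is contractible.*

*Proof.* Let $\mathcal D$ be the category of admissible maps $\kappa:I\to K$, whose morphisms are the maps of $\Delta_+$ under $I$. The category of elements of $E_\Gamma$ is the twisted arrow category of $\mathcal D$, which has the same weak homotopy type as $\mathcal D$. So it suffices to show that $\mathcal D$ is weakly contractible.

The surjective admissible maps form a finite poset $\Pi\subseteq\mathcal D$. Its inclusion has a right adjoint, given by passing to the image. We may therefore replace $\mathcal D$ by $\Pi$.

Consider the convex set
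$$X=\{x\in\mathbb R^I\mid x_i\le x_j\text{ for each edge }i\to j,\text{ strictly for bad edges}\}.$$
It is nonempty because $\Gamma$ is acyclic. Ranking the coordinates of a point defines a map $X\to\Pi$. The preimage of $\{\kappa'\mid\kappa'\le\kappa\}$ is
$$\{x\in X\mid \kappa(i)<\kappa(j)\Rightarrow x_i<x_j\}.$$
This set is open in $X$, is convex, and contains the point $(\kappa(i))_{i\in I}$.

By McCord's theorems [McC, Thms. 2 and 6], a space that maps to a finite poset, with open contractible preimages of all principal down-sets, is weakly equivalent to the nerve of that poset. Hence $\Pi$ is weakly contractible. ∎

For $p:K\to L$, let $\varepsilon_p:(K\to1)\to p$ be the morphism of $\mathcal K$ with $u=\mathrm{id}_K$.

**Lemma 2.** *Let $X$ be a functor from $\mathcal K$ to a cocomplete ∞-category. If $X$ inverts every $\varepsilon_p$, then $X(1\to1)\to\operatorname{colim}X$ is an equivalence.*

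*Proof.* The functor $s:K\mapsto(K\to1)$ is left adjoint to $\pi:(K\to L)\mapsto K$, with counit $\varepsilon$. Thus $X\simeq Xs\pi$. The right adjoint $\pi$ is cofinal and $1$ is terminal in $\Delta_+$, so
$$\operatorname{colim}X\simeq\operatorname{colim}Xs\simeq Xs(1).\qquad∎$$

## 3. Proof of Theorem A

### 3.1 The monoid generated by a reduced simplicial space

Let $\mathrm{Red}$ be the ∞-category of simplicial spaces $Y$ with $Y_0\simeq *$. Let $\mathrm{Mon}\subseteq\mathrm{Red}$ consist of those satisfying the Segal condition $Y_n\simeq Y_1^n$. Then $\mathrm{Mon}\simeq\mathrm{Alg}_{E_1}(\mathcal S)$ by [HA, §4.1.2]. The inclusion has a left adjoint $\mathbb L$.

We need a version of the necklace formula for $\mathbb L$. Such formulas are due to Dugger–Spivak [DS] and Barkan–Steinebrunner [BS]; the latter credit a version for monoids to A. Yuan. We include a proof for our indexing category.

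For $K\in\Delta_+$, let $[K]$ be the linearly ordered set of initial segments of $K$, so that $\Delta^{[K]}\cong\Delta^{|K|}$. For $p:K\to L$, let $\Lambda_p\subseteq\Delta^{[K]}$ be the union, over $l\in L$, of the faces spanned by the initial segments between $p^{-1}(<l)$ and $p^{-1}(\le l)$. If $L$ is empty, $\Lambda_p$ is a point.

For a morphism $(u,v):p\to p'$, taking preimages under $u$ maps $\Lambda_{p'}$ into $\Lambda_p$. We can therefore define, for $Y\in\mathrm{Red}$,
$$Y(p)=\operatorname{Map}(\Lambda_p,Y)\simeq\prod_{l\in L}Y_{|p^{-1}(l)|},\qquad \Theta(Y)=\operatorname*{colim}_{p\in\mathcal K}Y(p).$$

**Lemma 3.**

1. *For $N\in\mathrm{Mon}$, the multiplication maps $N(p)\simeq N_1^K\to N_1$ induce an equivalence $\Theta(N)\simeq N_1$.*
2. *For $Y\in\mathrm{Red}$, the map $\Theta(Y)\to\Theta(\mathbb LY)$ is an equivalence.*
3. *The functor $\mathbb L$ preserves finite products.*

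*Proof.* (1) By the Segal condition, $p\mapsto N(p)$ inverts every $\varepsilon_p$. Apply Lemma 2.

(2) Both sides preserve sifted colimits in $Y$. The objects $\Delta^n/\mathrm{sk}_0\Delta^n$, $n\ge1$, corepresent the functors $Y\mapsto Y_n$, which preserve sifted colimits and are jointly conservative. Hence their finite coproducts generate $\mathrm{Red}$ under sifted colimits. We may therefore assume that $Y$ is a finite wedge
$$Y=\bigvee_s\Delta^{n_s}/\mathrm{sk}_0\Delta^{n_s}.$$
For any monoid $M$ we then have $\operatorname{Map}(Y,M)\simeq\prod_sM_1^{n_s}$. So $\mathbb LY$ is the nerve of the ordinary free monoid on letters $x_{s,r}$, $1\le r\le n_s$.

The map $Y\to\mathbb LY$ is injective. Its image consists of the tuples of words whose concatenation is empty or has the form $x_{s,r}x_{s,r+1}\cdots x_{s,r'}$.

Given a word $w$, let $\Gamma$ be the directed path on its positions. Mark an edge bad unless its two letters have the form $x_{s,r},x_{s,r+1}$. The fibre of $Y(p)\to(\mathbb LY)_1$ over $w$ is then $E_\Gamma(p)$, naturally in $p$. Colimits of spaces commute with taking fibres, so Lemma 1 shows that $\Theta(Y)\to(\mathbb LY)_1$ has contractible fibres. Now use (1).

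(3) Let $M$ be any Segal space and let $Y$ be reduced. The fibre of $\operatorname{Map}(Y,M)\to M_0$ over $x$ is the space of maps from $Y$ to the endomorphism monoid of $x$. Hence $\mathbb L$ inverts a map of reduced simplicial spaces exactly when $\operatorname{Map}(-,M)$ inverts it for every Segal space $M$.

If $M$ is a Segal space, so is $M^{Y'}$ for every simplicial space $Y'$ [R, Thm. 7.1]. The maps inverted by $\mathbb L$ are therefore stable under products. In particular $\mathbb L$ inverts $Y\times Y'\to\mathbb LY\times\mathbb LY'$, and the target of this map is a monoid. ∎

### 3.2 Reduction to a free algebra

Given an operation $(f_i)_{i\in I}$ of $\mathcal P$ and a finite linear order $J$, form the family $(f_i)_{(i,j)\in I\times J}$. Non-orthogonal pairs in this family have the same first index. Orienting them by the order of $J$ gives an operation of $\mathcal O$. This construction respects composition, so it is a bifunctor in the sense of [HA, §2.2.5]. It induces the canonical map
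$$\theta:\mathcal Q:=\mathcal P\otimes E_1\longrightarrow\mathcal O .$$

Every colour of $\mathcal Q$ is equivalent to one coming from $C$, since the universal bifunctor factors through the full suboperad on those colours. It remains to show that $\theta$ is an equivalence on spaces of operations.

For $\mathcal R=\mathcal Q$ or $\mathcal O$, let $F_{\mathcal R}$ be the free $\mathcal R$-algebra in $\mathcal S$ with one generator for each object of $C$. By the free algebra formula [HA, §3.1.3], the space $F_{\mathcal R}(c)$ maps to the groupoid of finite families of objects of $C$, and its fibre over a family $a$ is $\mathcal R(a;c)$. The comparison $F_{\mathcal Q}\to\theta^*F_{\mathcal O}$ induces $\theta$ on these fibres.

It therefore suffices to prove that $N:=\theta^*F_{\mathcal O}$ is free on its given generators in
$$\mathrm{Alg}_{\mathcal Q}(\mathcal S)\simeq\mathrm{Alg}_{\mathcal P}(\mathrm{Mon}).$$

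### 3.3 Freeness

Explicitly, $N_1(c)$ is the groupoid of operations of $\mathcal O$ with output $c$. Its isomorphisms are the structure-preserving bijections of index sets, its multiplication is concatenation, and the generator is $\mathrm{id}_c$. We have $N_n(c)=N_1(c)^n$.

Let $Z_n(c)\subseteq N_n(c)$ be the union of the components consisting of tuples whose concatenation lies in $\mathcal P$. These subspaces are preserved by the simplicial operators and by the action of $\mathcal P$. They define a subobject $Z\subseteq N$ in $\mathrm{Alg}_{\mathcal P}(\mathrm{Red})$.

**Step 1: the map $\mathbb LZ(c)\to N(c)$ is an equivalence for every $c$.**

Fix $o\in N_1(c)$, with index set $I$. A factorization of $o$ as a product indexed by $K$ is determined, up to unique isomorphism, by assigning each input to a factor. An assignment $\kappa:I\to K$ occurs exactly when it weakly increases along the edges of $\Gamma(o)$. So the homotopy fibre of $N_1(c)^K\to N_1(c)$ over $o$ is the set of these $\kappa$.

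Such a factorization lies in $Z(c)(p)$ exactly when no edge lies within a fibre of $p\kappa$. Thus the fibre of $Z(c)(p)\to N_1(c)$ over $o$ is $E_{\Gamma(o)}(p)$, with every edge marked bad. This identification is natural in $p$.

Lemma 1 now gives $\Theta(Z(c))\simeq N_1(c)$. By Lemma 3(1) and (2), the map $\mathbb LZ(c)\to N(c)$ is an equivalence in degree $1$, hence in all degrees.

**Step 2: for $M\in\mathrm{Alg}_{\mathcal P}(\mathrm{Red})$, evaluation at the generators gives $\operatorname{Map}(Z,M)\simeq\prod_cM_1(c)$.**

Consider the free $\mathcal P$-algebra on $n$ generators of each colour. Its value at $c$ is the groupoid of operations of $\mathcal P$ with output $c$, together with a map $\kappa$ from the inputs to $\{1,\dots,n\}$. Restricting to the fibres of $\kappa$ identifies this algebra with $Z_n$. Under this identification, the $k$-th generator of colour $c$ has $\mathrm{id}_c$ in position $k$ and units elsewhere.

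It follows that $Z_1$ is free on one generator of each colour, and that the $n$ degeneracy operators $Z_1\to Z_n$ exhibit $Z_n$ as the $n$-fold coproduct of $Z_1$.

The ∞-category $\mathrm{Alg}_{\mathcal P}(\mathcal S)$ is pointed, because each colour of $\mathcal P$ has exactly one nullary operation. The objects of $\mathrm{Alg}_{\mathcal P}(\mathrm{Red})$ are its simplicial objects with zero in degree $0$. With $S^1=\Delta^1/\partial\Delta^1$, the preceding paragraph says that the canonical map $S^1\wedge Z_1\to Z$ is a degreewise equivalence. Since $M_0\simeq *$, we obtain
$$\operatorname{Map}(Z,M)\simeq\operatorname{Map}_{\mathrm{Alg}_{\mathcal P}(\mathcal S)}(Z_1,M_1)\simeq\prod_cM_1(c).$$

**Step 3: conclusion.**

By Lemma 3(3), the adjunction between $\mathrm{Red}$ and $\mathrm{Mon}$ lifts to $\mathcal P$-algebras, and the lifted left adjoint is computed colour by colour. For $M\in\mathrm{Alg}_{\mathcal P}(\mathrm{Mon})$, Steps 1 and 2 therefore give
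$$\operatorname{Map}(N,M)\simeq\operatorname{Map}(Z,M)\simeq\prod_cM_1(c).$$
So $N$ is free on its generators, and Theorem A is proved. ∎

## 4. Proof of Theorem B

As in [GR, BPS], the multiplication on a prefactorization algebra will come from time-ordered Cauchy regions. The new geometric observation is that one never has to extend a Cauchy surface of a subregion.

For two regions $U_1\prec U_2$ and a Cauchy time function $t$ on the ambient spacetime, there is a zigzag of time-ordered pairs
$$(U_1,U_2)\subseteq(I^-U_1,I^+U_2)\supseteq\big(I^-U_1\cap\{t<0\},\,I^+U_2\cap\{t>0\}\big)\subseteq\big(\{t<0\},\{t>0\}\big).$$
Its only backward step consists of Cauchy inclusions. Proposition 5 is a coherent version of this zigzag for any number of regions.

### 4.1 Moving regions into time slabs

We use the following standard facts about a spacetime $V$; see [O, Ch. 14] and [BGP, §1.3 and App. A.5].

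* **(G1)** If $X$ is open, then $X\subseteq I^\pm X=J^\pm X$. The intersection of an open future set and an open past set is a region. Regions are globally hyperbolic.
* **(G2)** There is a continuous function $t:V\to\mathbb R$, strictly increasing along future-directed causal curves, all of whose level sets are Cauchy surfaces. The sets $J^+(q)\cap\{t\le s\}$ and $J^-(q)\cap\{t\ge s\}$ are compact. A future- or past-inextendible timelike curve in a spacetime cannot remain in a compact set.
* **(G3)** An inclusion of regions $U'\subseteq U$ is Cauchy if and only if every inextendible timelike curve of $U$ meets $U'$.

For the "if" direction of (G3), causal convexity shows that such a curve meets $U'$ in a single piece, which is inextendible in $U'$. So any Cauchy surface of $U'$ is one of $U$.

**Lemma 4.** *Let $R'\subseteq R$ be a full subposet, and let $X$ be a functor from $R$ to a cocomplete ∞-category. Suppose there are monotone maps $\alpha,\beta:R\to R$ with*
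$$\mathrm{id}\le\alpha\ge\beta,\qquad\alpha(R')\subseteq R',\qquad\beta(R)\subseteq R',$$
*and that $X$ inverts every $\beta(r)\le\alpha(r)$. Then $\iota:\operatorname{colim}_{R'}X\to\operatorname{colim}_RX$ is an equivalence.*

*Proof.* Define $\rho$ to be the composite
$$\operatorname*{colim}_RX\to\operatorname*{colim}_RX\alpha\xleftarrow{\ \simeq\ }\operatorname*{colim}_RX\beta\to\operatorname*{colim}_{R'}X .$$
For monotone maps $g\le g'$ into $R$, the induced map $\operatorname{colim}Xg\to\operatorname{colim}Xg'$ commutes with the canonical maps to $\operatorname{colim}_RX$. Applying this to $\mathrm{id}\le\alpha$ and to $\beta\le\alpha$ gives $\iota\rho\simeq\mathrm{id}$. The same argument for the restrictions $\alpha,\beta:R'\to R'$ gives $\rho\iota\simeq\mathrm{id}$. ∎

Until §4.3, assume that $\mathcal M$ is presentably symmetric monoidal. Fix a spacetime category $C$, an algebra $\mathfrak F\in\mathrm{Alg}_{\mathcal T}(\mathcal M)^W$, and an object $V\in C$.

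We identify regions of $V$ with objects of $C_{/V}$. If empty regions are excluded from $C$, we omit them from families and read $\mathfrak F(\emptyset)$ as the monoidal unit.

For $p:K\to L$, let $R_p$ be the poset, ordered by inclusion, of tuples $(U_k)_{k\in K}$ of possibly empty regions of $V$ such that
$$U_k\prec U_{k'}\quad\text{whenever }k<k'\text{ and }p(k)=p(k').$$

**Proposition 5.** *The canonical map*
$$\operatorname*{colim}_{U\in R_p}\ \bigotimes_{k\in K}\mathfrak F(U_k)\longrightarrow\mathfrak F(V)^{\otimes K}$$
*is an equivalence.*

*Proof.* Write $K=\{1,\dots,n\}$ and choose $t$ as in (G2). We shrink the indexing poset in $2n$ steps without changing the colimit.

*Moving to the future.* For $0\le j\le n$, let $R^j\subseteq R_p$ consist of the tuples with $U_i\subseteq\{t>i-1\}$ for all $i>j$. Thus $R^n=R_p$. For $j\geq1$, define $\alpha$ and $\beta$ on $R^j$ by changing only the $j$-th entry, to
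$$\alpha_j=I^+U_j\cap\big(I^-U_j\cup\{t<j\}\big),\qquad\beta_j=\alpha_j\cap\{t>j-1\},$$
respectively. By (G1) these are regions. They depend monotonically on $U_j$, and $U_j\subseteq\alpha_j\supseteq\beta_j$.

The new tuples satisfy the relations defining $R_p$:

* If $i<j$ and $U_i\prec U_j$, then $U_i\prec\alpha_j$, because $I^+\alpha_j\subseteq I^+U_j$.
* If $i>j$ and $U_j\prec U_i$, then $\alpha_j\prec U_i$, because $I^-\alpha_j\subseteq I^-U_j\cup\{t<j\}$ and $I^+U_i\subseteq\{t>j\}$.

Clearly $\beta(R^j)\subseteq R^{j-1}$. Since $\alpha_j\subseteq I^+U_j$, we also have $\alpha(R^{j-1})\subseteq R^{j-1}$.

We claim that $\beta_j\subseteq\alpha_j$ is Cauchy, unless both sets are empty. Suppose an inextendible timelike curve of $\alpha_j$ misses $\beta_j$, and let $q$ be a point on it. The part of the curve after $q$ lies in the compact set $J^+(q)\cap\{t\le j-1\}$. This set is contained in $I^+U_j\cap\{t<j\}\subseteq\alpha_j$, which contradicts (G2) for the spacetime $\alpha_j$. The claim follows from (G3).

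By the time-slice axiom and Lemma 4, the colimits over $R^j$ and $R^{j-1}$ agree. We may thus replace $R_p$ by $R^0$.

*Moving to the past.* Let $Q^j\subseteq R^0$ consist of the tuples with $U_i\subseteq\{t<i\}$ for all $i\le j$. Thus $Q^0=R^0$. On $Q^{j-1}$, change the $j$-th entry to
$$\alpha_j=I^-U_j\cap\{t>j-1\},\qquad\beta_j=\alpha_j\cap\{t<j\}.$$
Again these are regions, monotone in $U_j$, with $U_j\subseteq\alpha_j\supseteq\beta_j$.

Relations with $i>j$ persist because $I^-\alpha_j\subseteq I^-U_j$. Relations with $i<j$ hold because $I^-U_i\subseteq\{t<j-1\}$ and $I^+\alpha_j\subseteq\{t>j-1\}$. Moreover $\beta(Q^{j-1})\subseteq Q^j$ and $\alpha(Q^j)\subseteq Q^j$.

For $q\in\alpha_j$, the compact set $J^-(q)\cap\{t\ge j\}$ lies in $\alpha_j$. As before, it follows that $\beta_j\subseteq\alpha_j$ is Cauchy, unless both sets are empty. Lemma 4 lets us replace $Q^{j-1}$ by $Q^j$.

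Finally, $Q^n$ has a greatest element, the tuple of slabs $\{k-1<t<k\}$. Each slab is Cauchy in $V$, so the time-slice axiom completes the proof. ∎

### 4.2 The operadic left Kan extension

Let $A$ be the symmetric monoidal envelope of $\mathcal T$. Its objects are finite families $a=(c_i)_{i\in I}$ of objects of $C$. A morphism from $a$ to $(d_k)_{k\in K}$ consists of a map $\kappa:I\to K$ and, for each $k$, an operation of $\mathcal T$ from $(c_i)_{i\in\kappa^{-1}(k)}$ to $d_k$. By §2.1, we can record it as a pair $(\kappa,(f_i))$.

Write $h_a$ for the presheaf represented by $a$. The algebra $\mathfrak F$ determines a colimit-preserving functor
$$\widehat{\mathfrak F}:\operatorname{Fun}(A^{\rm op},\mathcal S)\to\mathcal M,\qquad h_{(c_i)}\mapsto\bigotimes_i\mathfrak F(c_i).$$
Let $O_V$ be the presheaf $a\mapsto\mathcal O(a;V)$ on $A$.

By [HA, §3.1.3], the functor $\Phi^*$ on all algebras has a left adjoint $\Phi_!$. Its value $(\Phi_!\mathfrak F)(V)$ is the colimit of $\bigotimes_i\mathfrak F(c_i)$ over the category of objects $a\in A$ equipped with an element of $\mathcal O(a;V)$. In other words, the unit of the adjunction at $V$ is the map
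$$\widehat{\mathfrak F}(h_V)\longrightarrow\widehat{\mathfrak F}(O_V)\tag{1}$$
induced by the inclusion $h_V\subseteq O_V$.

**Proposition 6.** *The map (1) is an equivalence.*

*Proof.* Let $V^K\in A$ be the constant family indexed by $K$. For $p:K\to L$, define a subpresheaf $S_p\subseteq h_{V^K}$ by requiring of $x=(\kappa,(f_i))$ that
$$f_i\prec f_j\quad\text{whenever }\kappa(i)<\kappa(j)\text{ and }p\kappa(i)=p\kappa(j).\tag{2}$$
Note that $S_{1\to1}=h_V$.

*Step 1: $O_V\simeq\operatorname{colim}_{p\in\mathcal K}S_p$.*

Let $o(x)\in O_V(a)$ be the composite of $x$ with the multiplication in $\mathcal O(V^K;V)$ given by the order of $K$. In $\Gamma(o(x))$, edges within a fibre of $\kappa$ are not bad, and all other edges strictly increase $\kappa$. Condition (2) says exactly that no bad edge lies within a fibre of $p\kappa$.

Conversely, let $o\in O_V(a)$ and $\kappa\in E_{\Gamma(o)}(p)$. The restrictions of $o$ to the fibres of $\kappa$ have no bad edges, so they define a morphism $x:a\to V^K$. It satisfies (2), and $o(x)=o$ because the families and graphs agree. Hence
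$$S_p(a)\cong\coprod_{o\in O_V(a)}E_{\Gamma(o)}(p).$$

A morphism $(u,v)$ of $\mathcal K$ acts by $(\kappa,(f_i))\mapsto(u\kappa,(f_i))$. This is natural in $a$ and preserves $o(x)$. So the $S_p$ form a diagram of presheaves over $O_V$. By Lemma 1, the map $\operatorname{colim}_pS_p\to O_V$ is an equivalence at every $a$.

*Step 2: $S_p\simeq\operatorname{colim}_{U\in R_p}h_U$.*

By causal convexity, the relation $\prec$ between open subsets of a region can be tested either in that region or in $V$. Therefore $h_U\to h_{V^K}$ is injective. Its image consists of the $(\kappa,(f_i))$ with $\operatorname{im}f_i\subseteq U_{\kappa(i)}$ for all $i$, and this image lies in $S_p$.

Given $x\in S_p(a)$, put
$$X_k=\bigcup_{\kappa(i)=k}\operatorname{im}f_i,\qquad H_k=I^+X_k\cap I^-X_k .$$
Then $H_k$ is the smallest region containing $X_k$, and $I^\pm H_k=I^\pm X_k$. Condition (2) therefore gives $H\in R_p$. So the poset of those $U\in R_p$ through which $x$ factors has the least element $H$, and it is contractible. Its nerve is the fibre of $\operatorname{colim}_Uh_U(a)\to S_p(a)$ over $x$, which proves Step 2.

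*Step 3: conclusion.*

By Step 2 and Proposition 5, the functor $\widehat{\mathfrak F}$ inverts every inclusion $S_p\subseteq h_{V^K}$. By two-out-of-three it inverts $S_{K\to1}\subseteq S_p$, which is the map induced by $\varepsilon_p$. Lemma 2 and Step 1 now give
$$\widehat{\mathfrak F}(h_V)\simeq\operatorname*{colim}_{p\in\mathcal K}\widehat{\mathfrak F}(S_p)\simeq\widehat{\mathfrak F}(O_V).\qquad∎$$

### 4.3 End of the proofs

*Proof of Theorem B.* First let $\mathcal M$ be presentably symmetric monoidal. By Proposition 6, the unit $\mathfrak F\to\Phi^*\Phi_!\mathfrak F$ is an equivalence whenever $\mathfrak F$ satisfies the time-slice axiom. In particular $\Phi_!\mathfrak F$ satisfies that axiom, so the adjunction restricts to the time-slice subcategories.

The functor $\Phi^*$ is conservative, because $\Phi$ is the identity on colours. The triangle identity then shows that the counit is an equivalence on these subcategories too. Thus $\Phi^*$ is an equivalence with inverse $\Phi_!$.

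Now let $\mathcal M$ be any ∞-operad, which we may assume small after enlarging the universe. It is a full suboperad of a presentably symmetric monoidal ∞-category, namely presheaves on its monoidal envelope with Day convolution [HA, §§2.2.4 and 4.8.1]. Algebras in $\mathcal M$ are the algebras in this larger category whose values on colours lie in $\mathcal M$. Since $\Phi^*$ does not change these values, the equivalence restricts. ∎

*Proof of Corollary C.* The first equivalence follows from Theorem B and the Yoneda lemma. The second follows from Theorem A, because equivalences of $E_1$-algebras are detected on underlying objects.

Let $C$ be the poset of regions of a fixed spacetime, and let $C'$ consist of the regions equal to their Cauchy development. By [BCS, §3], Cauchy development is an orthogonality-preserving retraction $D:C\to C'$ that inverts $W$, and each inclusion $U\subseteq D(U)$ is Cauchy. These inclusions form a natural transformation between the induced maps of AQFT operads. Hence $D^*$ and restriction to $C'$ are inverse equivalences between AQFTs on $C'$ and time-slice AQFTs on $C$, for every target ∞-operad. ∎

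## 5. The comparison fails on $\mathbf{Loc}^{\rm rc}$

Following [BCGS], let $\mathbf{Loc}^{\rm rc}\subseteq\mathbf{Loc}$ contain all objects, and those morphisms that are Cauchy or have relatively compact image. Restrict $\prec$ to this subcategory. The operations of $\mathcal T$ are then all time-orderable tuples of $\mathbf{Loc}^{\rm rc}$-morphisms. The enlargements used in Proposition 5 need not be morphisms of $\mathbf{Loc}^{\rm rc}$, and the conclusion of Theorem B fails.

**Proposition 7.** *In every dimension $m\geq2$, there is a $\mathcal T$-algebra on $\mathbf{Loc}^{\rm rc}$, valued in vector spaces and satisfying the time-slice axiom, that is not the restriction of an $\mathcal O$-algebra.*

*Proof.* Say that two morphisms with a common target *touch* if their images are causally disjoint and the closures of their images meet. We need three facts about morphisms of $\mathbf{Loc}^{\rm rc}$.

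**(a)** *A composite is Cauchy if and only if both factors are.* This follows from (G3) and the standard fact that a Cauchy surface contained in a region is a Cauchy surface of that region.

**(b)** *The pair $(fg_1,fg_2)$ touches if and only if $(g_1,g_2)$ does.* Causal disjointness is preserved and reflected by $f$. If two nonempty images are causally disjoint, neither is Cauchy, so both are relatively compact. Then $f$ preserves their closures.

**(c)** *If $f_1,f_2$ have disjoint images, then $(f_1g_1,f_2g_2)$ touches if and only if $(f_1,f_2)$ touches and both $g_i$ are Cauchy.*

To prove (c), write $U_i=\operatorname{im}f_i$ and $U_i'=\operatorname{im}f_ig_i$. If $g_1$ is not Cauchy, it is relatively compact. Then $\overline{U_1'}\subseteq U_1$, and $U_1$ misses $\overline{U_2}$, so the composites do not touch. The same applies to $g_2$.

Suppose both $g_i$ are Cauchy. Every inextendible timelike curve meeting $U_i$ meets $U_i'$, so $U_1\perp U_2$ if and only if $U_1'\perp U_2'$. Assume these relations hold, and let $q\in\overline{U_1}\cap\overline{U_2}$. The open sets $I^\pm U_1$ miss $U_2$, so they do not contain $q$.

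Given $q_-\ll q\ll q_+$, choose an inextendible timelike curve through $q_-$, a point of $U_1\cap I^+(q_-)\cap I^-(q_+)$, and $q_+$. It meets $U_1'$. Since $q\notin I^\pm U_1$, it does so strictly between $q_-$ and $q_+$. The diamonds $I^+(q_-)\cap I^-(q_+)$ form a neighbourhood basis at $q$, so $q\in\overline{U_1'}$. Likewise $q\in\overline{U_2'}$, and (c) follows.

Now let $\mathfrak F(V)$ have basis $1,x,y$ for every $V$, of weights $0,1,2$. An operation $(f_i)$ acts on a tensor of basis vectors as follows. Delete all factors $1$, and return

* $1$ if nothing remains;
* $x$ if only one $x$ remains and its morphism is Cauchy;
* $y$ if only one $y$ remains, or if only two $x$'s remain and their morphisms touch;
* $0$ in all other cases.

These maps are equivariant and preserve weight, and Cauchy morphisms act as the identity. Compatibility with composition is immediate in weight $0$, in weights at least $3$, and for a single $y$. For a single $x$ it is (a). For two $x$'s it is (b) if they enter the same inner operation, and (c) otherwise. So $\mathfrak F$ is a $\mathcal T$-algebra satisfying the time-slice axiom.

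Let $f_1,f_2$ be the inclusions into Minkowski space of the double cones over two externally tangent open balls in a time slice. They touch, and neither is Cauchy. Hence
$$\mathfrak F(f_i)(x)=0,\qquad\mathfrak F(f_1,f_2)(x\otimes x)=y\neq0 .$$
In the restriction of an $\mathcal O$-algebra, however, $\mathfrak F(f_1,f_2)$ factors through $\mathfrak F(f_1)\otimes\mathfrak F(f_2)$. ∎

The obstruction is visible on Minkowski space alone. Taking cohomology shows that it persists for cochain complexes up to quasi-isomorphism.

We read [BCGS] as allowing all time-orderable tuples of $\mathbf{Loc}^{\rm rc}$-morphisms, including touching ones. On that reading, their Open Problem 5.6 has a negative answer as posed, and their 1-categorical equivalence over $\mathbf{Loc}^{\rm rc}$ needs a further hypothesis. Theorems A and B do not depend on this point. By Theorem B, the comparison that motivated their problem holds on $\mathbf{Loc}$ itself, with or without additivity.
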